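# Nested resonance windows in the soliton scattering for the graphene superlattice equation on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the graphene superlattice equation under periodic boundary conditions indicate that a colliding kink and antikink escape from each other for speeds in a fractal-like set of resonance windows. Here, a hierarchy of such windows, of any prescribed depth $P$, is proved to exist for the field equation itself when the geometrical parameter $b$ is small. The half-length of the ring may be any $L>\pi$ outside a countable set. For $2\le p\le P$ there are at least a constant times $b^{-2(p-1)}$ windows with $p$ bounces, labelled by a multi-index. Each of them with $p<P$ is flanked on both sides by ordered series of windows with one more bounce. The proof derives a resonant energy exchange law from the equation, keeping all vibrational modes and fitting no parameter. The first coefficient of this law is evaluated explicitly and is positive for every $L>\pi$.

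**Keywords:** graphene superlattice equation; resonance windows; kink-antikink scattering; separatrix map

## 1. Introduction

The graphene superlattice studied by Ratnikov [1] in 2009 is a graphene sheet on a substrate made of alternating strips of two materials. Kryuchkov and Kukhar' [2] found that electromagnetic pulses in this structure obey the graphene superlattice equation (GSLeq). It depends on a geometrical parameter $b$ and becomes the sine-Gordon equation (sGeq) at $b=0$. Martin-Vergara, Rus and Villatoro [3] simulated its kink-antikink collisions under periodic boundary conditions. Below a critical velocity they found windows of speeds for which the pair escapes after several bounces. They labelled these windows by a multi-index and conjectured a self-similar pattern for $b>0$.

Such windows are usually explained by the resonant energy exchange theory of Campbell et al. [4,5]: one collision stores energy in a vibration, and a later collision returns it if the phase is suitable. Goodman and Haberman [6,7] turned this idea into an iterated map for collective coordinate models. Rigorous results for finite-dimensional systems include the multi-pulse orbits of Refs. [8,9] and the critical velocity of a kink-defect model [10]. For wave equations, orbits homoclinic to a centre manifold were constructed in Refs. [11,12], and kink-antikink pairs at the threshold energy on the line were classified in Ref. [13]. None of these works proves that the GSLeq has a resonance window.

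On a ring, a kink and an antikink at antipodal points form an unstable static solution, the sphaleron [14]. For the $\phi^4$ model, simulations show that its collapse reproduces the fractal scattering pattern [15]. Campos, Mohammadi and Simas [16] recently used a phenomenological map to relate the windows of collapsing bubbles to the time spent near a sphaleron. The mechanism proved below is of this kind, and our collision law is a version, with infinitely many oscillators, of the map in Ref. [7].

The goal of this paper is to prove that the GSLeq on a ring has nested windows of any prescribed depth when $b$ is small. The result concerns a ring of fixed length, where radiation is confined and takes part in the energy exchange. It does not cover the infinite line or the value $b=1.5$ examined in detail in Ref. [3]. Section 2 introduces the static pair and its modes. Section 3 develops the perturbation scheme. Section 4 gives the initial condition (Subsection 4.1), the main theorem (Subsection 4.2), and its proof through the energy exchange law (Subsection 4.3). Section 5 contains the conclusions.

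## 2. Graphene superlattice equation

With $\varepsilon=b^2$, the dimensionless GSLeq is

$$
u_{tt}-u_{xx}+G_\varepsilon'(u)=0,\qquad
G_\varepsilon(u)=\frac{2(1-\cos u)}{1+\sqrt{1+\varepsilon(1-\cos u)}},
\tag{1}
$$

so that

$$
G_\varepsilon'(u)=\sin u+\varepsilon g(u)+O(\varepsilon^2),\qquad g(u)=\tfrac14\sin2u-\tfrac12\sin u .
$$

Symmetric collisions are even, $2L$-periodic solutions, that is, solutions on $(0,L)$ with Neumann conditions. Let us write $\langle y,z\rangle=\int_0^Lyz\,dx$, without conjugation, $\|\cdot\|$ for the $L^2$ norm, and $\|y\|_{\mathcal H}$ for the norm of $(y,y_t)$ in $H^1\times L^2$. The nonlinearity is smooth with bounded derivatives. Hence solutions in $H^1\times L^2$ are global, depend continuously on the data, and conserve

$$
E_\varepsilon(u)=\int_0^L\left(\tfrac12u_t^2+\tfrac12u_x^2+G_\varepsilon(u)\right)dx .
$$

Equation (1) is invariant under $u\mapsto-u$ and under $u(t,x)\mapsto2\pi-u(t,L-x)$.

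For $L>\pi$, define $\lambda\in(0,1)$ by

$$
L=\int_{-\pi/2}^{\pi/2}\frac{d\varphi}{\sqrt{1-(1-\lambda^2)\sin^2\varphi}} .
$$

It is analytic in $L$, and $\lambda=O(e^{-L/2})$ as $L\to\infty$. The sGeq has the static solution $Q=2\beta$, where $\beta$ decreases on $[0,L]$ from $\pi-\arcsin\lambda$ to $\arcsin\lambda$ and

$$
\beta''=\sigma\kappa,\qquad \beta'^2=\sigma^2-\lambda^2,\qquad \sigma=\sin\beta,\quad\kappa=\cos\beta .
$$

It has a kink at $-L/2$ and an antikink at $L/2$, and $Q(L-x)=2\pi-Q(x)$.

The Neumann operator $\mathcal L=-\partial_x^2+\cos Q$ satisfies $\mathcal L\sigma=-\lambda^2\sigma$ and $\mathcal L\kappa=(1-\lambda^2)\kappa$. Since $\sigma$ has no zero and $\kappa$ has one, its eigenvalues are

$$
-\lambda^2<\omega_1^2=1-\lambda^2<\omega_2^2<\cdots .
$$

Let $\phi_0=\sigma/\|\sigma\|$, $\phi_1=\kappa/\|\kappa\|$, $\phi_2,\dots$ be the real orthonormal eigenfunctions. Zero is not an eigenvalue, so the implicit function theorem gives a static solution $Q_\varepsilon$ of Eq. (1), smooth in $\varepsilon$, with $Q_0=Q$. By local uniqueness $Q_\varepsilon(L-x)=2\pi-Q_\varepsilon(x)$, so its mean is $\pi$.

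**Lemma 1.** *For all $L>\pi$ outside a countable set $\mathcal E$, the frequencies $\omega_1,\omega_2,\dots$ are linearly independent over $\mathbb Q$.*

*Proof.* Fix $n\ge2$ and put $k=(\omega_n^2-\omega_1^2)^{1/2}$, $R=k^2+\kappa^2$ and $\Lambda=k\omega_n\sqrt{1+k^2}$. The function $y=\kappa^2$ obeys $y'^2=4y(1-y)(\omega_1^2-y)$, and $\cos Q=2y-1$. Substitution gives

$$
2RR''-R'^2+4(\omega_n^2-\cos Q)R^2=4\Lambda^2 .
$$

Therefore $\sqrt R\cos\int_0^x\Lambda/R$ solves the eigenvalue equation. As $R'(0)=R'(L)=0$, it is a multiple of $\phi_n$. The latter has $n$ zeros, whence $\int_0^L\Lambda/R=n\pi$. Inserting $1/R=(1+\sigma^2/R)/(1+k^2)$ and $\kappa=\omega_1\zeta$ yields

$$
n\pi=\frac{\omega_n}{\sqrt{1+k^2}}\left(kL+\int_{-1}^1\sqrt{1+\frac{\lambda^2\zeta^2}{1-\zeta^2}}\;\frac{k\,d\zeta}{k^2+\omega_1^2\zeta^2}\right).
$$

Let $L\to\infty$. The prefactor is $1+O(\lambda^2)$. The root in the integrand differs from $1$ by at most $\lambda|\zeta|(1-\zeta^2)^{-1/2}$, and $k|\zeta|/(k^2+\omega_1^2\zeta^2)\le1/(2\omega_1)$. So the integral is $\pi-2\arctan k+O(\lambda)$, uniformly in $k$, and

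$$
kL-2\arctan k=\mu_n+O(\lambda),\qquad\mu_n=(n-1)\pi .
$$

This also holds for $n=1$, with $k=0$. By the implicit function theorem,

$$
\omega_n=\Phi(1/L,\mu_n/L)+O(e^{-L/2}),
$$

where $\Phi$ is independent of $n$, analytic near the origin and even in its second argument, with $\Phi(0,y)=\sqrt{1+y^2}$. Thus the coefficient of $L^{-2j}$ in $\omega_n$ is a polynomial in $\mu_n^2$ of degree exactly $j$.

If a finite sum $\sum l_n\omega_n$ vanishes for all $L$, then $\sum l_n\mu_n^{2j}=0$ for all $j\ge0$, and all $l_n$ are zero by the Vandermonde determinant. Each $\omega_n^2$ is a simple eigenvalue and hence analytic in $L$. Each nontrivial rational relation therefore holds for at most countably many $L$. ∎

The sGeq has a separable solution, of the family described in Ref. [17], joining $-Q$ to $Q$:

$$
u_*(t,x)=4\arctan\left(\tan\frac\beta2\,\tanh\frac{\lambda t}2\right).
$$

Set $\theta=u_*/2$, $C=\cos\theta$, $S=\sin\theta$, $A=\lambda/\sigma$ and $B=\beta'/\sigma$. Differentiation gives

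$$
\begin{gathered}
\theta_t=A(C-\kappa),\qquad\theta_x=BS,\qquad A^2+B^2=1,\\
A'=-\kappa AB,\qquad B'=\kappa A^2,\qquad\kappa'=-\sigma^2B .
\end{gathered}
\tag{2}
$$

These identities imply $\theta_{tt}-\theta_{xx}=-SC$, which is the sGeq. The solution $u_*$ is odd and increasing in $t$, has the energy of $Q$, and satisfies

$$
u_*=\pm\left(Q-4\sigma e^{-\lambda|t|}\right)+O(e^{-2\lambda|t|}),\qquad t\to\pm\infty,
\tag{3}
$$

together with its derivatives.

## 3. Perturbation scheme

From now on $L$ is fixed and $\varepsilon$ is small. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\varepsilon$, and

$$
\ell=\log(1/\varepsilon),\qquad\delta=\varepsilon^{3/4}.
$$

Let us describe a field $y$ by the coordinates

$$
a=\langle y,\phi_0\rangle,\qquad \dot a=\langle y_t,\phi_0\rangle,\qquad
Z_n=\frac{\omega_n\langle y,\phi_n\rangle-i\langle y_t,\phi_n\rangle}{\sqrt2}\quad(n\ge1).
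$$

We write $|Z|$ for the norm in the space of square-summable sequences, on which $e^{i\omega t}$ and similar expressions act componentwise. The norm $\|y\|_{\mathcal H}$ is equivalent to $|a|+|\dot a|+|Z|$. The free equation $y_{tt}+\mathcal Ly=0$ reads $\ddot a=\lambda^2a$, $\dot Z=i\omega Z$.

### 3.1. Linear waves on the separatrix

Put

$$
\rho_n=\sqrt{\omega_n^2+\lambda^2},\qquad\gamma_n=\arctan\frac{\lambda}{\omega_n},\qquad
q_n=\phi_n'-\kappa B\phi_n,\qquad r_n=\frac{Bq_n-\kappa A^2\phi_n}{i\omega_n}.
$$

The following formula comes from linearizing the Bäcklund transformation, a classical way to study sine-Gordon separatrices [18].

**Lemma 2.** *For $n\ge1$, the function*

$$
\psi_n=e^{i\omega_nt}\left[(i\omega_n-AS)\phi_n+r_n(C-\kappa)\right]
$$

*solves $\psi_{tt}-\psi_{xx}+\cos(u_*)\psi=0$ with Neumann conditions. If $w$ solves this equation with a source $F$, then*

$$
\Theta_n=\frac{\langle w_t,\overline{\psi_n}\rangle-\langle w,\partial_t\overline{\psi_n}\rangle}{\sqrt2\,\rho_n}
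$$

*satisfies*

$$
\dot\Theta_n=\frac{\langle F,\overline{\psi_n}\rangle}{\sqrt2\,\rho_n},\qquad|\dot\Theta|\lesssim\|F\|,\qquad
\left|\Theta-e^{-i\omega t\mp i\gamma}Z[w]\right|\lesssim e^{-\lambda|t|}\|w\|_{\mathcal H}\quad(\pm t\ge0).
\tag{4}
$$

*Proof.* From $\kappa B=\sigma'/\sigma$ and Eq. (2),

$$
q_n'+\kappa Bq_n=-\rho_n^2\phi_n,\qquad r_n'+\kappa Br_n=i\omega_nB\phi_n .
$$

With $q=e^{i\omega_nt}q_n$, these relations and Eq. (2) give

$$
\psi_t+AS\psi=q_x+BCq,\qquad\psi_x-BC\psi=q_t-ASq .
$$

Differentiate the first in $t$ and the second in $x$, and subtract. Since $(BC)_t+(AS)_x=0$ and $(AS)_t+(BC)_x=A^2C^2-B^2S^2$, the result is $\psi_{tt}-\psi_{xx}=(S^2-C^2)\psi$, as required. At both ends $B=q_n=0$, so $\psi_x=0$. The formula for $\dot\Theta_n$ follows by integration by parts.

The relation for $q_n'$ also shows that the $q_n/\rho_n$ are orthonormal. For $\pm t\ge0$,

$$
e^{-i\omega_nt}\psi_n=i\rho_ne^{\pm i\gamma_n}\phi_n+h_1\phi_n+h_2\frac{\phi_n}{\omega_n}+h_3\frac{q_n}{\omega_n},
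\tag{5}
$$

where the $h_j$ do not depend on $n$ and, with their time derivatives, are $O(e^{-\lambda|t|})$. Bessel's inequality for the two orthonormal systems gives both estimates. ∎

### 3.2. Excitation of the modes

Let $\chi(t)$ be smooth and odd, with $\chi=1$ for $t\ge1$. The approximate solution $\tilde u=u_*+\chi(Q_\varepsilon-Q)$ joins $-Q_\varepsilon$ to $Q_\varepsilon$. For $t\ge1$, with $y_*=u_*-Q$, its residual in Eq. (1) is

$$
G_\varepsilon'(Q_\varepsilon+y_*)-G_\varepsilon'(Q_\varepsilon)-\sin(Q+y_*)+\sin Q .
$$

This vanishes when $\varepsilon=0$ and when $y_*=0$. Hence, for all $t$, the residual equals $\varepsilon\mathcal R+O(\varepsilon^2e^{-\lambda|t|})$, where

$$
\mathcal R=g(u_*)+(\partial_t^2-\partial_x^2+\cos u_*)\left(\chi\,\partial_\varepsilon Q_\varepsilon|_{\varepsilon=0}\right),\qquad\|\mathcal R\|_{H^1}\lesssim e^{-\lambda|t|}.
$$

Let us define the excitation vector $f$ by

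$$
f_n=-\frac1{\sqrt2\,\rho_n}\int_{-\infty}^\infty\langle\mathcal R,\overline{\psi_n}\rangle\,dt .
\tag{6}
$$

Each $f_n$ is real, because $\mathcal R$ is odd in $t$ and $\psi_n(-t)=-\overline{\psi_n(t)}$. Equation (5) and the $H^1$ bound give $\sum\omega_n^2f_n^2<\infty$.

**Lemma 3.** *For every $L>\pi$, with $\nu=\omega_1/\lambda$,*

$$
f_1=\frac{2\sqrt2\,\pi\,\omega_1^2}{3\|\kappa\|\,(e^{\pi\nu}-1)}\int_0^Le^{\nu\beta}(\nu\sin\beta+\cos\beta)\,dx>0 .
\tag{7}
$$

*Proof.* For $n=1$ we have $\rho_1=1$, $q_1=-B/\|\kappa\|$ and $r_1=i\omega_1/\|\kappa\|$. So, with $\tau=\lambda t$,

$$
\psi_1=\frac{\lambda}{\|\kappa\|}\,e^{i\nu\tau}\left(i\nu C-\frac\kappa\sigma S\right).
$$

For a function $H(\tau)$ converging exponentially at $\pm\infty$, put

$$
\mathcal M[H]=\lim_{\alpha\to0}\int e^{i\nu\tau-\alpha^2\tau^2}H\,d\tau=\frac i\nu\int e^{i\nu\tau}H_\tau\,d\tau .
$$

Insert the same Gaussian in Eq. (6) and integrate the second term of $\mathcal R$ by parts. By Lemma 2, only terms containing derivatives of the Gaussian remain, and they tend to zero because $\nu\ne0$. Since $f_1$ is real,

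$$
f_1=-\frac1{\sqrt2\,\|\kappa\|}\int_0^L\mathcal M\!\left[g(u_*)\left(i\nu C-\frac\kappa\sigma S\right)\right]dx .
\tag{8}
$$

Let $z=e^{i\theta}=(e^{\tau+i\beta}+1)/(e^\tau+e^{i\beta})$, $m_k=\mathcal M[z^k]$ and $X=\nu\sigma$. Euler's beta integral and the equation $\theta_\tau=(C-\kappa)/\sigma$ give

$$
m_0=0,\qquad m_{\pm1}=\mp\frac{2\pi\sigma e^{\mp\nu\beta}}{\sinh\pi\nu},\qquad m_{k+1}+m_{k-1}=2\left(\kappa-\frac Xk\right)m_k\quad(k\ne0).
$$

Thus $m_{\pm k}=m_{\pm1}U_k(\mp X,\kappa)$, where $U_0=0$, $U_1=1$ and $U_{k+1}=2(\kappa+X/k)U_k-U_{k-1}$. Define

$$
H_j(X,\kappa)=(X+\kappa)U_{2j-1}+(X-\kappa)U_{2j+1}.
$$

Since

$$
\sin ju_*=\frac{z^{2j}-z^{-2j}}{2i},\qquad i\nu C-\frac\kappa\sigma S=\frac i{2\sigma}\left[(X+\kappa)z+(X-\kappa)z^{-1}\right],
$$

the transform $\mathcal M$ of their product is

$$
-\frac\pi{2\sinh\pi\nu}\left[e^{\nu\beta}H_j(X,\kappa)+e^{-\nu\beta}H_j(X,-\kappa)\right].
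$$

Using $\beta(L-x)=\pi-\beta(x)$, its integral over $(0,L)$ equals

$$
-\frac\pi{e^{\pi\nu}-1}\int_0^Le^{\nu\beta}H_j\,dx .
\tag{9}
$$

Put $d=\nu^{-2}$, so that $\kappa^2+dX^2=1$, $1+d=\omega_1^{-2}$ and $\beta'^2=\lambda^2(X^2-\kappa^2)$. For a polynomial $\Pi(X,\kappa)$,

$$
\left(e^{\nu\beta}\beta'\,\Pi\right)'=\lambda^2\nu\,e^{\nu\beta}\,\mathcal D\Pi,\qquad
\mathcal D\Pi=(X^2-\kappa^2)(\Pi+\kappa\Pi_X-dX\Pi_\kappa)+(1+d)X\kappa\Pi .
$$

As $\beta'$ vanishes at both ends, $\int_0^Le^{\nu\beta}\mathcal D\Pi\,dx=0$. The recurrence, made homogeneous by means of $\kappa^2+dX^2=1$, yields

$$
\begin{aligned}
U_3&=(2-d)X^2+6X\kappa+3\kappa^2,\\
3U_5&=(2-10d+3d^2)X^4+(20-40d)X^3\kappa+(60-30d)X^2\kappa^2+60X\kappa^3+15\kappa^4,\\
H_1&=2X^3+(4+2d)X^2\kappa-2X\kappa^2-2\kappa^3=2\,\mathcal DX,\\
3H_2&=(2-4d)X^5+(18-6d-6d^2)X^4\kappa+(46+34d)X^3\kappa^2\\
&\quad+(24+36d)X^2\kappa^3-18X\kappa^4-6\kappa^5 .
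\end{aligned}
$$

A comparison of the six coefficients shows that

$$
3(1+d)H_2=\mathcal D\Pi+16(X+\kappa)(\kappa^2+dX^2)^2
$$

for

$$
\Pi=(2+8d-6d^2)X^3+(10+14d)X^2\kappa+(18+6d)X\kappa^2+4\kappa^3 .
$$

In Eq. (9), therefore, $H_1$ contributes nothing and $H_2$ may be replaced by $\frac{16}3\omega_1^2(X+\kappa)$. Equation (8) now gives the formula in Eq. (7). Finally, $X>0$ and $X^2-\kappa^2=\beta'^2/\lambda^2>0$ on $(0,L)$, so the integrand is positive. ∎

### 3.3. Motion near the static pair

The *coordinates of a solution* $u$ will mean those of $y=u-Q_\varepsilon$. Write $h=E_\varepsilon(u)-E_\varepsilon(Q_\varepsilon)$, and fix $K>0$. When $|a|\le\delta$ and $|Z|\le2K\varepsilon$, Taylor expansion of the energy has the remainder $O(\varepsilon\delta^2+\delta^3)$, so that

$$
\tfrac12(\dot a^2-\lambda^2a^2)=h-|Z|^2+O(\varepsilon^{9/4}).
\tag{10}
$$

If also $|h|\le K\varepsilon^2$, then $|\dot a|\lesssim\delta$, and $|\dot a|=\lambda\delta(1+o(1))$ whenever $|a|=\delta$. In particular, the levels $a=\pm\delta$ are crossed transversally.

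**Lemma 4.** *Fix $K,\eta>0$. There is $c_0=c_0(K)>0$ such that the following holds for small $\varepsilon$. Suppose that $|h|\le K\varepsilon^2$, $|Z(0)|\le K\varepsilon$, and either $a(0)=0$, or $a(0)=-\delta$ and $\dot a(0)>0$. Let $t_e\in(0,\infty]$ be the first positive time with $|a|=\delta$.*

*(i) For $t\le\min(t_e,c_0/\varepsilon)$, $|Z(t)|\le2K\varepsilon$ and $|Z(t)-e^{i\omega t}Z(0)|\lesssim\varepsilon^{3/2}+\varepsilon^2t$.*

*(ii) If $h-|Z(0)|^2\ge\eta\varepsilon^2$, then $t_e\le2\ell/\lambda$, and $a(t_e)$ has the sign of $\dot a(0)$.*

*(iii) If $h-|Z(0)|^2\le-\eta\varepsilon^2$ and $a(0)=-\delta$, then $t_e\le2\ell/\lambda$ and $a(t_e)=-\delta$.*

*Proof.* As long as $|a|\le\delta$ and $|Z|\le2K\varepsilon$, we have $y_{tt}+\mathcal Ly=F$ with $\|F\|\lesssim a^2+\varepsilon^2$. In particular,

$$
\ddot a=\lambda^2a+O(a^2+\varepsilon^2).
\tag{11}
$$

Multiplying by $a$, integrating, and absorbing the error terms gives $\int_0^ta^2\lesssim\delta^2+\varepsilon^4t$. Duhamel's formula then gives the second estimate in (i). For small $c_0$, this estimate keeps $|Z|$ strictly below $2K\varepsilon$, which proves (i) by continuity.

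For $t\le\min(t_e,2\ell/\lambda)$, part (i) implies $|Z(t)|^2=|Z(0)|^2+o(\varepsilon^2)$. In case (ii), Eq. (10) gives $\dot a^2\ge\lambda^2a^2+\eta\varepsilon^2$. So $\dot a$ keeps its sign, and the exit takes at most

$$
\int_{-\delta}^\delta\frac{da}{\sqrt{\lambda^2a^2+\eta\varepsilon^2}}=\frac\ell{2\lambda}+O(1).
$$

In case (iii), Eq. (10) gives $\lambda^2a^2\ge\eta\varepsilon^2$, so $a$ stays negative. By Eq. (11), $|a|''\ge\lambda^2|a|/4$. Comparison with a hyperbolic cosine centred at the minimum of $|a|$ bounds the length of the time interval by $\ell/\lambda+O(1)$. ∎

### 3.4. One collision

Let $\langle u\rangle=L^{-1}\int_0^Lu\,dx$ be the mean of the field.

**Lemma 5.** *Suppose that $|h|\le K\varepsilon^2$ and that $a=-\delta$, $\dot a<0$, $|Z|\le K\varepsilon$ at a time $t_-$. Let $a^\sharp,Z^\sharp$ be the coordinates of the solution $-u$. For small $\varepsilon$ there is a first time $t_+>t_-$ with $a^\sharp=-\delta$, and $\dot a^\sharp(t_+)>0$. On $[t_-,t_+]$ we have $|\langle u\rangle|\le\pi+o(1)$, and $\langle u\rangle$ has exactly one zero $t_c$, which is simple. Moreover, $|t_\pm-t_c|=3\ell/(4\lambda)+O(1)$ and*

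$$
Z^\sharp(t_+)=e^{i\omega(t_+-t_c)+i\gamma}\left[\varepsilon f-e^{i\omega(t_c-t_-)+i\gamma}Z(t_-)\right]+O(\varepsilon^{3/2}).
\tag{12}
$$

*Proof.* By Eqs. (3) and (10), we can choose $T$, with $4\|\sigma\|e^{-\lambda T}=\delta(1+o(1))$, so that the unstable coordinate $\lambda a+\dot a$ of $u_*+Q$ at time $-T$ equals that of $Q_\varepsilon-u$ at time $t_-$. Shift time so that $t_-=-T$, and put $w=-u-\tilde u$.

At $t=-T$, the unstable coordinate of $w$ is zero. Its stable coordinate $\lambda a-\dot a$ is $O(\varepsilon^2/\delta+\delta^2)$, again by Eqs. (3) and (10), and $Z[w]=-Z(t_-)+O(\delta^2)$. The equation for $w$ is

$$
w_{tt}-w_{xx}+\cos(u_*)w=-\varepsilon\mathcal R+O(\varepsilon^2+\varepsilon|w|+w^2).
\tag{13}
$$

Let us prove that

$$
\|w\|_{\mathcal H}\lesssim\varepsilon\ell\qquad\text{on }[-T,T+1].
\tag{14}
$$

By continuity, it suffices to do so under the assumption $\|w\|_{\mathcal H}\le\varepsilon\ell^2$. Then $w_{tt}+\mathcal Lw=F$ with

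$$
\|F\|\lesssim e^{-\lambda|t|}(\varepsilon+\|w\|_{\mathcal H})+\varepsilon^2\ell^4 .
$$

*Before the collision.* The free flow grows at most like $e^{\lambda t}$, and it is bounded on data without unstable component. Since $\varepsilon^2\ell^4e^{\lambda T}=o(\varepsilon)$, Duhamel's formula gives, for $t\le0$,

$$
\|w(t)\|_{\mathcal H}\lesssim\varepsilon+e^{\lambda t}I(t),\qquad I(t)=\int_{-T}^t(\varepsilon+\|w\|_{\mathcal H})\,ds .
$$

Hence $I'\lesssim\varepsilon+e^{\lambda t}I$, and Gronwall's inequality gives $I\lesssim\varepsilon\ell$. This proves Eq. (14) up to $t=0$. The usual Gronwall estimate extends it to any fixed time $t_0\ge1$.

*After the collision.* Here the energy controls the unstable coordinate. For $t\ge1$ we have $-u=Q_\varepsilon+y_*+w$. The functional $\Psi_\varepsilon(y)=E_\varepsilon(Q_\varepsilon+y)-E_\varepsilon(Q_\varepsilon)$ is smooth in $(\varepsilon,y)$ and vanishes to second order at $y=0$. Since $\Psi_0(y_*)=0$, we get $\Psi_\varepsilon(y_*)=O(\varepsilon e^{-2\lambda t})$. By Eq. (3), its derivative at $y_*$ in the direction $w$ is

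$$
4\lambda\|\sigma\|e^{-\lambda t}(\lambda a+\dot a)[w]+O\!\left((\varepsilon e^{-\lambda t}+e^{-2\lambda t})\|w\|_{\mathcal H}\right).
$$

As $\Psi_\varepsilon(y_*+w)=h=O(\varepsilon^2)$, it follows that

$$
|(\lambda a+\dot a)[w]|\lesssim e^{-\lambda t}(\varepsilon+\|w\|_{\mathcal H})+\varepsilon^2\ell^4e^{\lambda t}\lesssim\varepsilon+e^{-\lambda t}\|w\|_{\mathcal H}.
$$

The other coordinates are estimated by Duhamel's formula with a bounded flow. Choose $t_0$ so large that the last term above can be absorbed for $t\ge t_0$. Then

$$
\|w(t)\|_{\mathcal H}\lesssim\varepsilon\ell+\int_0^te^{-\lambda s}\|w\|_{\mathcal H}\,ds,
$$

and Eq. (14) follows.

*Conclusion.* By Eq. (14), $-\langle u\rangle$ and $a^\sharp$ are within $O(\varepsilon\ell)=o(\delta)$, in $C^1$, of the increasing functions $\langle u_*\rangle$ and $\langle u_*-Q,\phi_0\rangle$, respectively. This proves the assertions on the mean and on the times, with $t_c=O(\varepsilon\ell)$ and $t_+=T+o(1)$. Applying Lemma 2 to Eq. (13) gives

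$$
\Theta(t_+)-\Theta(-T)=\varepsilon f+O(\varepsilon\delta+\varepsilon^2\ell^3).
$$

By Eqs. (3) and (4), up to errors $O(\delta^2+\delta\varepsilon\ell)$,

$$
\Theta(-T)=-e^{i\omega T+i\gamma}Z(t_-),\qquad\Theta(t_+)=e^{-i\omega t_+-i\gamma}Z^\sharp(t_+).
$$

This is Eq. (12) with $0$ in place of $t_c$. Restoring $t_c$ changes only the term containing $f$, by at most $\varepsilon|t_c|\,|\omega f|=O(\varepsilon^2\ell)$. ∎

## 4. Presentation of results

### 4.1. Kink-antikink initial condition

A kink on the line with speed $v$ satisfies $|u_t|=v(1-v^2)^{-1/2}\sqrt{2G_\varepsilon(u)}$. Accordingly, let us launch the antipodal kink and antikink towards $x=0$ by

$$
u(0,x)=Q_\varepsilon(x),\qquad u_t(0,x)=-v\sqrt{2G_\varepsilon(Q_\varepsilon(x))}.
\tag{15}
$$

The static solution takes the place of the imbricated series of Ref. [3]. Write $v=\varepsilon V$, and define

$$
M=2\|\sigma\|^2,\qquad V_*=|f|/\sqrt M .
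$$

By Lemma 3, $V_*\ge f_1/\sqrt M>0$. Since $\sqrt{2G_\varepsilon(Q_\varepsilon)}=2\sigma+O(\varepsilon)$, for $V\in[V_*/2,2V_*]$ we have

$$
a(0)=0,\qquad\dot a(0)<0,\qquad Z(0)=O(\varepsilon^2),\qquad h=\varepsilon^2\left(MV^2+O(\varepsilon)\right).
\tag{16}
$$

Initially $\langle u\rangle=\pi$. The mean is $0$ when the pair overlaps at $x=0$, and $\pm2\pi$ when it overlaps on the opposite side of the ring. We say that the pair *escapes* at the first time when $|\langle u\rangle|=2\pi$. Its *bounces* are the zeros $t_1<t_2<\cdots$ of $\langle u\rangle$ before escape, and $T_j=t_{j+1}-t_j$. A *$p$-bounce window* is a maximal interval of speeds, of positive length, for which the pair escapes after exactly $p$ bounces.

### 4.2. Kink-antikink interaction

Let us adapt the notation of Ref. [3]. A multi-index of order $p\ge2$ is

$$
\alpha=(i_1,\ d_2i_2,\ \dots,\ d_{p-1}i_{p-1}),\qquad1\le i_j\le N,\quad d_j\in\{\mathsf L,\mathsf R\},
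$$

where $d_j$ records a side, left or right. For intervals, $W<W'$ means that $W$ lies entirely to the left of $W'$.

**Theorem.** *Consider Eq. (1) with the initial condition (15).*

*(a) Let $L>\pi$. For small $b$, the speed $2V_*b^2$ belongs to a one-bounce window, whose left end $v_{cr}$ satisfies $v_{cr}/b^2\to V_*>0$ as $b\to0$.*

*(b) Let $L>\pi$ be outside the countable set $\mathcal E$, and let $P\ge2$. There are $b_0,c_1,D>0$ such that, for $0<b<b_0$ and $N=\lfloor c_1b^{-2}\rfloor$, every multi-index $\alpha$ of order $p\le P$ labels a $p$-bounce window $W_\alpha\subset(0,v_{cr})$. These windows have the following properties.*

1. *They are ordered by $W_{(1)}<\dots<W_{(N)}$ and, for $p<P$, by*
$$
W_{(\alpha,\mathsf L1)}<\dots<W_{(\alpha,\mathsf LN)}<W_\alpha<W_{(\alpha,\mathsf RN)}<\dots<W_{(\alpha,\mathsf R1)} .
$$
2. *The window $W_\alpha$ and all windows whose multi-index extends $\alpha$ lie in an interval $J_\alpha$. The intervals $J_\alpha$ of a given order are pairwise disjoint.*
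3. *Throughout $W_\alpha$, the times between bounces satisfy*
$$
T_0+i_jD\le T_j<T_0+(i_j+1)D,\qquad T_0=\frac8\lambda\log\frac1b,\qquad 1\le j<p .
$$

*In particular, there are at least $N(2N)^{p-2}$ distinct $p$-bounce windows for each $2\le p\le P$.*

As in the simulations, a larger index means a longer delay between bounces and a position nearer to the parent window. The pattern reported in Ref. [3] for $b=1.5$ has windows with four or more bounces on only one side of their parent. In the present regime they occur on both sides.

### 4.3. Resonant energy exchange theory

Given the times between the bounces of a solution, define

$$
\xi_1=f,\qquad\xi_{j+1}=f-e^{i(\omega T_j+2\gamma)}\xi_j .
\tag{17}
$$

To leading order, $\varepsilon^2|\xi_j|^2$ is the vibrational energy after the $j$-th bounce, and $\varepsilon^2(MV^2-|\xi_j|^2)$ is the energy left for translation. The next statement makes this precise.

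**Proposition.** *Fix $P\ge1$ and $\eta>0$. There is $c>0$ such that the following holds for small $\varepsilon$ and $V\in[V_*/2,2V_*]$. The first bounce always occurs. Suppose that the $j$-th bounce occurs, with $j\le P$ and $T_1,\dots,T_{j-1}\le c/\varepsilon$.*

*(i) If $MV^2-|\xi_j|^2\ge\eta$, the pair escapes after exactly $j$ bounces.*

*(ii) If $MV^2-|\xi_j|^2\le-\eta$, there is another bounce, and $T_j\le T_0=4\ell/\lambda$.*

*(iii) Suppose that the hypothesis on the first $j$ bounces holds throughout a compact interval of $V$, with case (ii) at one end and case (i) at the other. Then there is a subinterval, starting at the former end, on which the $(j+1)$-th bounce occurs and $T_j\le c/\varepsilon$ is continuous. At its other end, $T_j=c/\varepsilon$.*

*Proof.* Take $K>P|f|+4MV_*^2+1$ and $c<c_0(K)/3$. Lemma 5 will be used with $2K$ in place of $K$. By Eq. (16) and Lemma 4, the solution reaches $a=-\delta$ with $\dot a<0$ and $Z=O(\varepsilon^{3/2})$. Lemma 5 then gives the first bounce.

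After the $j$-th bounce, let us use the coordinates of $(-1)^ju$. Near the static pair the mean of this field is $\pi+o(1)$. An exit through $a=-\delta$ leads to another bounce, by Lemma 5.

An exit through $a=+\delta$ leads to escape. Indeed, the symmetry $u(t,x)\mapsto2\pi-u(t,L-x)$ reverses $a$ and preserves $|Z|$. Lemma 5, applied to the reflected solution, shows that the mean reaches $2\pi$ while staying above $\pi-o(1)$.

Under the hypothesis, therefore, all earlier stays near the static pair lasted at most $c/\varepsilon$ and ended at $a=-\delta$. Apply Lemma 4(i) and Eq. (12) alternately, noting that $|\xi_j|\le j|f|$. At the time $t$ when the solution arrives at $a=-\delta$ after the $j$-th bounce, we obtain

$$
\left|Z(t)-\varepsilon e^{i\omega(t-t_j)+i\gamma}\xi_j\right|\lesssim\varepsilon^{3/2}+c\,\varepsilon,
$$

with a constant independent of $c$. Choose $c$ so small that $|Z(t)|\le K\varepsilon$ at each arrival, and that $\varepsilon^{-2}(h-|Z(t)|^2)$ differs from $MV^2-|\xi_j|^2$ by less than $\eta/2$. Parts (ii) and (iii) of Lemma 4 then give (i) and (ii). In the latter case, $T_j\le2\ell/\lambda+3\ell/(2\lambda)+O(1)\le T_0$.

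For (iii), let $t_e(V)$ be the duration of the stay that follows the $j$-th bounce. All crossings of $a=\pm\delta$ and of $\langle u\rangle=0$ involved are transversal. Hence $\min(t_e,2c/\varepsilon)$ is continuous in $V$, and the side of exit is locally constant where $t_e<2c/\varepsilon$.

The sides differ at the two ends of the interval. So, starting from the end with case (ii), there is a first $V$ with $t_e\ge2c/\varepsilon$. Before this point the solution returns, $T_j$ is continuous, and $T_j\ge t_e$, which tends to $2c/\varepsilon$. Stop at the first $V$ with $T_j=c/\varepsilon$. ∎

Part (a) of the Theorem follows from (i) and (ii) with $j=1$, since $MV^2-|\xi_1|^2=M(V^2-V_*^2)$ and $\eta$ is arbitrary.

For part (b), let us call a sequence $\xi$ *resonant* if

$$
|\omega\xi|<\infty,\qquad|\xi|=|f|,\qquad2\sum_n|\xi_nf_n|>|f|^2 .
$$

The equality places the pair at the threshold of escape. The last inequality says that suitable phases allow escape at the next collision. The vector $f$ is resonant. The hierarchy arises because this property is inherited at both edges of a window.

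**Lemma 6.** *Let $\xi$ be resonant. There are phases $\vartheta=(\vartheta_n)$ and numbers $s_-<s_+$ with the following property. Put*

$$
\xi(s)=f-e^{i(\vartheta+\omega s)}\xi,\qquad\Delta(s)=|\xi(s)|^2-|f|^2 .
$$

*Then $\Delta<0$ on $(s_-,s_+)$, the points $s_\pm$ are simple zeros of $\Delta$, and both $\xi(s_-)$ and $\xi(s_+)$ are resonant.*

*Proof.* With $\varphi_n=\vartheta_n+\arg(\xi_nf_n)$,

$$
\Delta(s)=|f|^2-2\sum_n|\xi_nf_n|\cos(\omega_ns+\varphi_n).
$$

This function is $C^2$, and its mean on each half-line is $|f|^2>0$. Also, $\Delta(0)<0$ when the $\varphi_n$ are all close to zero.

Let us choose such phases so that all zeros of $\Delta$ are simple. This is automatic if the sum has only one nonzero term. Otherwise, pick two nonzero terms $n,k$, vary $(\varphi_n,\varphi_k)$, and set the other $\varphi$'s to zero. The pairs for which $\sin(\omega_ns+\varphi_n)$ and $\sin(\omega_ks+\varphi_k)$ vanish at a common $s$ form a countable union of lines. Where the two sines do not both vanish, $\Delta=0$ defines a $C^2$ surface in the variables $(s,\varphi_n,\varphi_k)$. A multiple zero in $s$ is a critical point of the projection of this surface onto the plane of phases. By Sard's theorem, almost every pair gives only simple zeros.

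Let $s_-<0<s_+$ be the zeros nearest to the origin, and let $\xi'=\xi(s_\pm)$. Then $|\omega\xi'|<\infty$ and $|\xi'|=|f-\xi'|=|f|$, which implies

$$
2\operatorname{Re}\sum_n\xi_n'f_n=|f|^2 .
$$

If $\xi'$ were not resonant, every product $\xi_n'f_n$ would therefore be real. But then $\Delta'(s_\pm)=-2\sum_n\omega_nf_n\operatorname{Im}\xi_n'=0$, a contradiction. ∎

*Proof of part (b) of the Theorem.*

*Step 1: target states.* Start from $\xi^\emptyset=f$. For each word $\mathbf w$ in the letters $\pm$, of length at most $P-2$, apply Lemma 6 to $\xi^{\mathbf w}$. This gives $\vartheta^{\mathbf w}$, $s_\pm^{\mathbf w}$, $\xi^{\mathbf w}(s)$ and $\Delta^{\mathbf w}$, and we set $\xi^{\mathbf w\pm}=\xi^{\mathbf w}(s_\pm^{\mathbf w})$. The superscript on $s_\pm$ is dropped below.

*Step 2: constants.* Put $\eta_P=1$ and proceed for $j=P-1,\dots,1$. Choose $\varrho_j>0$ so small that, for all words of length $j-1$:

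- $s_-+\varrho_j<s_+-\varrho_j$;
- $\Delta^{\mathbf w}>0$ at $s_--\varrho_j$ and at $s_++\varrho_j$;
- $|\xi^{\mathbf w}(s)-\xi^{\mathbf w\pm}|\le\eta_{j+1}/2$ for $|s-s_\pm|\le\varrho_j$.

Let $g_j>0$ be a lower bound for $|\Delta^{\mathbf w}|$ at those two points and on $[s_-+\varrho_j,s_+-\varrho_j]$. Choose $\eta_j\le\eta_{j+1}/4$ so small that displacing any $\xi^{\mathbf w}(s)$ by $2\eta_j$ changes its squared norm by at most $g_j/3$.

Finally, fix $\eta\le\min_jg_j/3$ with $\eta<|f|^2/2$, and take $c$ from the Proposition.

By Lemma 1 and Kronecker's theorem, the flow $T\mapsto\omega T$ is minimal on the torus formed by any finite number of components. The remaining components of $\xi^{\mathbf w}$ have arbitrarily small norm. Hence there is $D_0$ such that, for each word of length $j-1\le P-2$, every interval of length $D_0$ contains a time $T$ with

$$
\left|\left(e^{i(\omega T+2\gamma)}-e^{i\vartheta^{\mathbf w}}\right)\xi^{\mathbf w}\right|\le\eta_j .
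\tag{18}
$$

Fix $D>D_0+\max(s_+-s_-+2\varrho_j)$, and put $c_1=c/(2D)$. None of these constants depends on $\varepsilon$.

*Step 3: admissible intervals.* Let $I_0=\{V>0:|MV^2-|f|^2|\le\eta\}$. A compact interval $I\subset I_0$ is *admissible at level $j$* if:

- the $j$-th bounce occurs throughout $I$, with $T_1,\dots,T_{j-1}\le c/\varepsilon$;
- $|\xi_j-\xi^{\mathbf w}|\le\eta_j$ throughout $I$, for one fixed word $\mathbf w$ of length $j-1$;
- case (ii) of the Proposition holds at one end, the *return end*, and case (i) at the other, the *escape end*.

The interval $I_0$ is admissible at level $1$, and its escape end is on the right.

Let $I$ be admissible at level $j<P$. For $i=1,\dots,N$, choose $T^{(i)}$ satisfying Eq. (18) so that

$$
\Gamma_i=\left[T^{(i)}+s_--\varrho_j,\ T^{(i)}+s_++\varrho_j\right]\subset\left[T_0+iD,\ T_0+(i+1)D\right).
$$

For small $\varepsilon$, these intervals lie in $[T_0,c/\varepsilon]$. By part (iii) of the Proposition, $T_j$ moves continuously across this whole range.

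For each $i$, take the first $V$ at which $T_j$ reaches the upper end of $\Gamma_i$, and the last preceding $V$ at which it equals the lower end. This gives disjoint intervals $J^{(1)},\dots,J^{(N)}$, ordered from the return end of $I$ towards its escape end. The function $T_j$ maps $J^{(i)}$ onto $\Gamma_i$, with ends going to ends.

On $J^{(i)}$, write $T_j=T^{(i)}+s$. Equations (17) and (18) give

$$
|\xi_{j+1}-\xi^{\mathbf w}(s)|\le2\eta_j,
\qquad
\left|MV^2-|\xi_{j+1}|^2+\Delta^{\mathbf w}(s)\right|\le\tfrac23g_j .
\tag{19}
$$

The same construction gives three successive subintervals of $J^{(i)}$, on which $s$ sweeps

$$
[s_--\varrho_j,\ s_-+\varrho_j],\qquad[s_-+\varrho_j,\ s_+-\varrho_j],\qquad[s_+-\varrho_j,\ s_++\varrho_j].
$$

By Eq. (19), case (i) of the Proposition holds at level $j+1$ throughout the middle subinterval. It therefore belongs to a $(j+1)$-bounce window. Case (ii) holds at both ends of $J^{(i)}$, so the whole window lies in the interior of $J^{(i)}$.

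By Eq. (19) and Step 2, the two outer subintervals are admissible at level $j+1$, with the words $\mathbf w-$ and $\mathbf w+$. They lie on opposite sides of the middle subinterval, and their escape ends face it.

*Step 4: labelling.* Apply Step 3 to $I_0$, and then to each outer subinterval, until $j=P-1$. At each stage, record the number $i$ and the side, $\mathsf L$ or $\mathsf R$, of the admissible interval being used. Multiplication by $\varepsilon$ gives the intervals $J_\alpha$ and the windows $W_\alpha$.

Properties 2 and 3 hold by construction. Windows with different numbers of bounces are disjoint, and $i$ increases towards the escape end, which gives property 1. Finally, the one-bounce window of part (a) contains the right end of $\varepsilon I_0$ and meets no $J_\alpha$. Hence every $W_\alpha$ lies below $v_{cr}$. ∎

## 5. Conclusions

For small $b$ and a ring of generic length, the GSLeq has nested kink-antikink resonance windows of any prescribed depth, with at least a constant times $b^{-2(p-1)}$ windows of $p$ bounces. Thus a multi-index hierarchy of the kind observed numerically in Ref. [3] is a property of the field equation. Two facts produce it. The collision excites the lowest mode on every ring with $L>\pi$, by Eq. (7). The ability to return the stored energy is inherited at both edges of each constructed window, by Lemma 6.

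The energy exchange law (17) contains no empirical constant. It gives a critical velocity linear in the perturbation $b^2$, as expected from the formal perturbation theory on the line [19,20]. Apart from the smoothness and symmetries of the potential, the proof uses only the coefficient of $\sin2u$ in $g$. It therefore applies also to the double sine-Gordon nonlinearity $\sin u+\frac\varepsilon4\sin2u$.

The bound $b_0$ depends on $L$ and $P$. At fixed $b$, the theorem provides finitely many windows and does not exclude others, so it does not establish the infinite accumulation conjectured in Ref. [3]. That question, and the existence of windows for the GSLeq on the infinite line, are left for future work.
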